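\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sumst}{\sideset{}{^*}\sum}

\begin{document}

\title{The Variance of Sums of Two Squares in Short Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound from below the variance of the number of sums of two squares in the intervals $(x,x+H]$ with $X\le x\le 2X$. Gorodetsky and Rodgers have conjectured an asymptotic formula of size $H/\sqrt{\log X}$ for this variance. We prove unconditionally a lower bound of this order whenever $H\le X^{1/3-\epsilon}$. When $H$ is a sufficiently small power of $X$, the bound is more than nine tenths of the conjectured value. For $H=X^{\delta}$ with $0<\delta<1/5$ we also show that deviations of the corresponding size occur in both directions.
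\end{abstract}

\maketitle

\section{Introduction}

Let $b(n)$ be $1$ if the positive integer $n$ is a sum of two squares, and $0$ otherwise. The subject of this paper is the fluctuation of
\begin{equation}
B(x,H)=\sum_{x<n\le x+H}b(n).
\end{equation}
Landau \cite{La} proved that $\sum_{n\le x}b(n)\sim Kx/\sqrt{\log x}$, where
\[
K=\frac1{\sqrt2}\prod_{p\equiv 3\,(4)}(1-p^{-2})^{-1/2}=0.7642\ldots .
\]
The terms of lower order in Landau's theorem are smaller only by powers of $\log x$, so some care is needed in choosing the function against which $B(x,H)$ is measured. Our results will not depend on this choice. We call a real $C^1$ function $M$ on $[X,2X]$ \emph{admissible} if
\begin{equation}\label{adm}
|M(x)|\le H\log X,\qquad |M'(x)|\le HX^{-1}\log X,
\end{equation}
and we put
\begin{equation}
V(X,H)=\frac1X\int_X^{2X}\bigl(B(x,H)-M(x)\bigr)^2\,dx .
\end{equation}
The smooth main term which comes from the singularity of $\sum b(n)n^{-s}$ at $s=1$ is admissible. For that choice Gorodetsky and Rodgers \cite{GR} conjectured that, if $H=X^\delta$ with $0<\delta<1$ fixed, then
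\begin{equation}\label{conj}
V(X,H)\sim G(1-\delta)\,\frac{KH}{\sqrt{\log X}} .
\end{equation}
Here $G$ is a probability distribution function, defined by means of $z$-measures, and $0<G\le1$ in the relevant range. Their evidence is an analogous theorem for polynomials over large finite fields, together with numerical data.

Much of the earlier work on $B(x,H)$ concerns the question of whether it is close to its mean. Hooley \cite{Ho} estimated moments of the gaps between sums of two squares, and Matom\"aki and Radziwi\l\l\ \cite{MR} obtained the expected asymptotic formula in almost all intervals as soon as $H/\sqrt{\log X}\to\infty$. Balog and Wooley \cite{BW} and Maynard \cite{My} constructed exceptional intervals, with $H$ at most a power of $\log X$. As far as we know, no lower bound of the order in \eqref{conj} has been given for any $\delta>0$, even under the Generalized Riemann Hypothesis. Our main result is as follows.

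\begin{theorem}
Let $1\le H\le X^{1/3}$ and write $H=X^\delta$. Then, as $X\to\infty$, we have uniformly in $H$ and in the admissible function $M$
\begin{equation}\label{thm1}
V(X,H)\ge\left(\frac4\pi\Bigl(\sqrt{\frac{1-\delta}{2}}-\sqrt\delta\Bigr)-o(1)\right)\frac{KH}{\sqrt{\log X}} .
\end{equation}
\end{theorem}

\begin{corollary}
For $1\le H\le X^{1/3-\epsilon}$ and large $X$ we have $V(X,H)\gg_\epsilon H/\sqrt{\log X}$. If $H=X^{o(1)}$, then
\[
V(X,H)\ge\Bigl(\frac{2\sqrt2}{\pi}-o(1)\Bigr)\frac{KH}{\sqrt{\log X}},\qquad \frac{2\sqrt2}{\pi}=0.9003\ldots .
\]
\end{corollary}

This establishes, up to a constant factor, the lower bound contained in \eqref{conj} for $\delta<1/3$. Since $G\le1$, the factor lost is less than $10/9$ for small $\delta$. We do not prove \eqref{conj} itself: we obtain no upper bound, and nothing for $\delta\ge1/3$.

A large variance might be caused by rare deviations which all have the same sign. Our second result shows that both signs occur. Fix a smooth function $w$, not identically zero, which is supported in $[1,2]$ and satisfies $0\le w\le1$. We write
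\begin{equation}\label{avg}
\av{f}=\frac{1}{X\int w}\int f(x)\,w\Bigl(\frac xX\Bigr)dx
\end{equation}
and, abbreviating $B(x,H)$ to $B$,
\begin{equation}
D(x)=B(x,H)-M(x)-\av{B-M}.
\end{equation}
The constant $\av{B-M}$ must be removed, because \eqref{adm} allows $M$ to be biased.

\begin{theorem}
Let $H=X^\delta$ with $0<\delta<1/5$ fixed, and put
\[
c(\delta)=\frac4\pi\Bigl(\sqrt{\frac{1+\delta}{6}}-\sqrt\delta\Bigr).
\]
Given $\epsilon>0$, for all large $X$ and every admissible $M$ there are $x_1,x_2\in[X,2X]$ such that
\begin{equation}
\begin{split}
D(x_1)&>\bigl(\sqrt{c(\delta)}-\epsilon\bigr)(KH)^{1/2}(\log X)^{-1/4},\\
D(x_2)&<-\bigl(\sqrt{c(\delta)}-\epsilon\bigr)(KH)^{1/2}(\log X)^{-1/4}.
\end{split}
\end{equation}
\end{theorem}

We bound the variance by correlating $B$ with an approximation whose moments can be computed. For primes in short intervals this method is due to Goldston \cite{Go}. Goldston and Y{\i}ld{\i}r{\i}m \cite{GY1} reached the range $H\le X^{1/3-\epsilon}$ with it under the Generalized Riemann Hypothesis. Harper and Soundararajan \cite{HS} gave a version based on exponential sums for the variance in arithmetic progressions, which Mastrostefano \cite{Ms} extended to a large class of multiplicative functions. The use of a mixed third moment to determine the sign, on which Theorem 2 rests, comes from \cite{GY2}.

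Two features of the present problem should be mentioned. First, the sums of two squares are the result of a sieve of dimension $1/2$. In consequence the rational frequencies with denominator at most $X^\theta$ already account for a share $\frac4\pi\sqrt\theta$ of the mean square, against $\theta$ for the primes. This is why the constant in Corollary 1 is so large. Second, the generating series of $b(n)$ is essentially a square root of $\zeta(s)L(s,\chi_4)$. One step of Newton's iteration for this square root, the identity \eqref{newton} below, yields bilinear forms to which the large sieve applies in the whole range $\delta<1/3$, so that no hypothesis on zeros is needed. The identity plays the part that Vaughan's identity has in the proof of the Bombieri--Vinogradov theorem \cite[Chapter 28]{Da}. Decompositions for general fractional powers of $\zeta(s)$ have been given by Drappeau and Topacogullari \cite{DT}.

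\bigskip

\textit{Notation.}
We write $\cL=\log X$, $\rho=K/\sqrt{\cL}$ and $e(u)=e^{2\pi iu}$. The set of primes $p\equiv3\pmod4$ is $\cP$, the nonprincipal character modulo $4$ is $\chi_4$, and $\tau$ is the divisor function. A starred sum runs over primitive characters. The condition $d\mid k^\infty$ means that every prime factor of $d$ divides $k$. The symbol $[\,\cdot\,]$ is $1$ or $0$ according as the enclosed statement is true or false. In the proofs $\epsilon>0$ is arbitrarily small and need not be the same at each occurrence. Our estimates are not effective, since we use Siegel's theorem.

\section{Lemmas}

We begin by listing the standard results that we need. The large sieve inequality \cite[Chapter 27]{Da} is
\begin{equation}\label{ls}
\sum_{q\le Q}\ \sumst_{\chi\,(q)}\Bigl|\sum_{n\le N}c_n\chi(n)\Bigr|^2\ll(Q^2+N)\sum_{n\le N}|c_n|^2 .
\end{equation}
Together with the approximate functional equation it gives
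\begin{equation}\label{fourth}
\sum_{q\le Q}\ \sumst_{\chi\,(q)}|L(\tfrac12+it,\chi)|^4\ll Q^{2+\epsilon}(1+|t|)^{3}
\end{equation}
(this also follows from \cite[Theorem 7.34]{IK}). If $\chi$ is a character modulo $k$ of conductor $q$, and $k=q\ell$, then by \cite[Theorem 9.12]{MV}
\begin{equation}\label{gauss}
\Bigl|\sum_{m\,(k)}\chi(m)e\Bigl(\frac{dm}{k}\Bigr)\Bigr|\le\bigl[(d,k)\mid\ell\bigr]\,(d,k)\sqrt q .
\end{equation}

The function $b$ is multiplicative, with
\[
F(s)=\sum_{n}\frac{b(n)}{n^s}=\prod_{p\notin\cP}(1-p^{-s})^{-1}\prod_{p\in\cP}(1-p^{-2s})^{-1}.
\]
Hence
\begin{equation}\label{square}
F(s)^2=\zeta(s)L(s,\chi_4)F_0(s),\qquad F_0(s)=(1-2^{-s})^{-1}\prod_{p\in\cP}(1-p^{-2s})^{-1}.
\end{equation}
Since $L(1,\chi_4)=\pi/4$, we also have, with the primes taken in increasing order,
\begin{equation}\label{K}
K=\frac1{\sqrt\pi}\prod_p\Bigl(1-\frac1p\Bigr)^{-1/2}\Bigl(1+\frac{[p\in\cP]}{p}\Bigr)^{-1}.
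\end{equation}

Fix an integer $z\ge2$, on which all implied constants may depend, and let
\[
W=\Bigl(2\prod_{p\in\cP,\ p\le z}p\Bigr)^{z}.
\]
Let $\cR$ be the set of squarefree numbers composed of primes $p\in\cP$ with $p>z$, and let $\cQ=\{r_0r: r_0\mid W,\ r\in\cR\}$. The usual mean value theorem for multiplicative functions \cite[Theorem 1.1]{IK} gives, as $y\to\infty$,
\begin{equation}\label{wirsing}
\sum_{\substack{r\le y\\ r\in\cR}}\frac1r\ll\sqrt{\log y},\qquad
\sum_{\substack{r\le y\\ r\in\cR}}\frac{\phi(r)}{r^2}\sim C_z\sqrt{\log y},
\end{equation}
where
\begin{equation}\label{Cz}
C_z=\frac2{\sqrt\pi}\prod_p\Bigl(1-\frac1p\Bigr)^{1/2}\Bigl(1+[p\in\cP,\ p>z]\,\frac{p-1}{p^2}\Bigr).
\end{equation}

In the lemmas $v$ is a smooth function supported in $[1,3]$. Implied constants depend on $v$ only through bounds for it and its derivatives. We put
\[
T(y,\chi,\ell)=\sum_{(n,\ell)=1}b(n)\chi(n)v\Bigl(\frac ny\Bigr).
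\]

\begin{lemma}
Let $A>0$ be fixed and $y\ge2$. If $\chi$ is primitive of conductor $q\le(\log y)^A$, and $q\ne1,4$, then
\[
T(y,\chi,\ell)\ll\tau(\ell)\,y(\log y)^{-A}.
\]
\end{lemma}

For $p\in\cP$ let $\nu_p$ be the probability measure on $\mathbb Z_p$ whose density with respect to Haar measure is $1+1/p$ on the elements of even valuation, and $0$ elsewhere. Let $\nu_2$ have density $2$ on $\bigcup_{j\ge0}2^j(1+4\mathbb Z_2)$, and $0$ elsewhere. Let $\nu$ be the image of $\prod_{p\mid W}\nu_p$ on the residues modulo $W$, and put
\[
\hat\nu(j)=\sum_{c\,(W)}\nu(c)e\Bigl(\frac{jc}{W}\Bigr),\qquad \Theta_z=\sum_{j\,(W)}|\hat\nu(j)|^2,\qquad \kappa_z=K\Theta_zC_z .
\]

\begin{lemma}
For $y\ge2$ and every $c$ we have
\begin{equation}\label{modW}
\sum_{n\equiv c\,(W)}b(n)v\Bigl(\frac ny\Bigr)=\frac{Ky}{\sqrt{\log y}}\Bigl(\nu(c)\int v+O\Bigl(\frac1{\log y}\Bigr)\Bigr).
\end{equation}
Moreover $\kappa_z\to4/\pi$ as $z\to\infty$.
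\end{lemma}

Characters of large conductor will be handled by the next estimate.

\begin{lemma}
There is an absolute constant $C$ with the following property. If $1\le Q,A,\ell\le X$, $\frac13\le y\le X$ and $|\alpha_a|\le1$, then
\begin{equation}\label{mean}
\begin{split}
\sum_{\substack{Q<q\le2Q\\ q\ne4}}\ &\sumst_{\chi\,(q)}\Bigl|\sum_{a\le A}\alpha_a\chi(a)\Bigr|\,|T(y,\chi,\ell)|\\
&\ll Ay\cL^{C}+X^\epsilon\bigl(QA^{1/2}y^{5/6}+QAy^{3/4}+Q^2A^{1/2}y^{1/2}\bigr).
\end{split}
\end{equation}
\end{lemma}

The remaining lemmas concern the exponential sum
\[
S(\xi)=\sum_n b(n)v\Bigl(\frac nX\Bigr)e(\xi n)
\]
at the points $\xi=a/Wr$ with $r\in\cR$ and $(a,r)=1$. Such a point determines $a$ and $r$. Let $S_0(\xi)$ be the average of $S(u\xi)$ over the reduced residues $u$ modulo $Wr$ with $u\equiv1\pmod4$. With $r\bar r\equiv1\pmod W$, we put
\begin{equation}\label{beta}
E(\xi)=S(\xi)-S_0(\xi),\qquad \beta(\xi)=\frac{\mu(r)}{r}\,\hat\nu(a\bar r).
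\end{equation}

\begin{lemma}
For $\xi=a/Wr$ as above, with $r\le X$, we have
\[
S_0(\xi)=\rho X\Bigl(\beta(\xi)\int v+O\Bigl(\frac1{r\sqrt{\cL}}\Bigr)\Bigr).
\]
\end{lemma}

\begin{lemma}
Fix $\eta>0$, and let $1\le H\le X^{1/3-\eta}$ and $R\le X^{-\eta}(X/H)^{1/2}$. Let $\Psi$ be smooth, with compact support in $\mathbb R\setminus\{0\}$. Then for every $j$
\begin{equation}\label{key}
\sum_{\substack{r\le R\\ r\in\cR}}\frac1r\Bigl|\sum_{\substack{a\equiv j\,(W)\\ (a,r)=1}}\Psi\Bigl(\frac{aH}{Wr}\Bigr)E\Bigl(\frac a{Wr}\Bigr)\Bigr|\ll\frac{X}{H\cL}.
\end{equation}
The constant depends on $\Psi$ only through its support and bounds for $\Psi,\Psi',\Psi''$.
\end{lemma}

The last lemma is used only in \S6.

\begin{lemma}
For $1\le Z\le X$ we have
\[
\sum_{\substack{k\le Z\\ k\in\cQ}}\ \max_{(a,k)=1}\Bigl|S\Bigl(\frac ak\Bigr)\Bigr|\ll X^\epsilon\bigl(X+Z^{1/2}X^{5/6}+Z^{3/2}X^{1/2}\bigr).
\]
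\end{lemma}

\section{Proofs of the lemmas}

\emph{Proof of Lemma 1.} Twisting \eqref{square} by $\chi$ gives
\[
F(s,\chi)^2=L(s,\chi)L(s,\chi\chi_4)F_0(s,\chi).
\]
The last factor is holomorphic, bounded and free of zeros for $\Re s\ge3/4$. Neither $\chi$ nor $\chi\chi_4$ is principal. By the classical zero-free region and Siegel's theorem, there is $c=c(A)>0$ such that both $L$-functions are nonzero and $O(\log y)$ in the region
\[
\Re s\ge1-c/\sqrt{\log y},\qquad |\Im s|\le\exp(\sqrt{\log y}).
\]
So $F(s,\chi)$ continues holomorphically to this region and is $O(\log y)$ there. Deleting the Euler factors at the primes dividing $\ell$ multiplies it by a function of modulus at most $\tau(\ell)$. The Mellin transform of $v$ decays faster than any power on vertical lines. Mellin inversion and a shift of the contour therefore give $T(y,\chi,\ell)\ll\tau(\ell)y\exp(-c'\sqrt{\log y})$ for some $c'>0$.

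\medskip

\emph{Proof of Lemma 2.} Put $F_W=\sum_{d\mid W^\infty}b(d)/d$. Landau's theorem, in the form supplied by the Selberg--Delange method \cite[Chapter II.5]{Te}, gives
\[
T(y,1,W)=\frac{Ky}{F_W\sqrt{\log y}}\Bigl(\int v+O\Bigl(\frac1{\log y}\Bigr)\Bigr).
\]
An odd sum of two squares is $1$ modulo $4$, so $T(y,\chi_4,W)=T(y,1,W)$. All other characters modulo $W$ are covered by Lemma 1. Thus the sums of two squares coprime to $W$ are equidistributed, with the same error, among the reduced classes $u\equiv1\pmod4$.

In \eqref{modW} write $n=dn'$ with $d\mid W^\infty$ and $(n',W)=1$. Since $\sum_{d\mid W^\infty}d^{-1/2}$ converges, the terms $d>\sqrt y$ contribute $O(y^{3/4})$. For the others we use
\[
(\log(y/d))^{-1/2}=(\log y)^{-1/2}\Bigl(1+O\Bigl(\frac{\log d}{\log y}\Bigr)\Bigr).
\]
We obtain \eqref{modW} with $\nu$ replaced by the distribution of $du$ modulo $W$, where $d$ has probability $b(d)/(dF_W)$ and $u$ is uniform on the classes just mentioned. The exponent of $p\in\cP$ in $d$ is $2j$ with probability $p^{-2j}(1-p^{-2})$, and that of $2$ is $j$ with probability $2^{-j-1}$. These exponents are independent, so the distribution is $\nu$.

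By Parseval's formula and the Chinese remainder theorem, $\Theta_z=\prod_{p\mid W}\Theta(p)$. Here $\Theta(p)$ is the mean square of the density of $\nu_p$ after it has been averaged over classes modulo $p^z$. This density is already constant on each class not divisible by $p^{z-1}$, and the other classes have $\nu_p$-measure at most $p^{1-z}$. Hence $\Theta(2)/2$, and $\Theta(p)/(1+1/p)$ for odd $p$, lie between $1-p^{1-z}$ and $1$. From \eqref{K} and \eqref{Cz} we conclude that, as $z\to\infty$,
\[
\kappa_z=\Bigl(\frac4\pi+o(1)\Bigr)\prod_{p\in\cP,\ p>z}\Bigl(1-\frac1{p(p+1)}\Bigr)\longrightarrow\frac4\pi .
\]

\medskip

\emph{Proof of Lemma 3.} If $y<1$ then $T\ll1$, and \eqref{mean} follows from \eqref{ls} and Cauchy's inequality. So let $y\ge1$ and $U=y^{1/3}$. Let $P(s)$ and $I(s)$ be the sums of the terms with $n\le U$ in the Dirichlet series $F(s)$ and $1/F(s)$ respectively. The coefficients of both are bounded by $1$. We use the identity
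\begin{equation}\label{newton}
2F=F^2I+P^2I-(F-P)^2I+2F(1-PI),
\end{equation}
which is verified by expanding the square. We multiply the $n$-th coefficient of each side by $\chi(n)[(n,\ell)=1]v(n/y)$ and sum over $n$. The coefficients of $P^2I$ vanish for $n>y$, so this term contributes nothing.

The coefficients of $1-PI$ are supported on $(U,U^2]$. Those of $F-P$ and $(F-P)I$ are supported on $(U,\infty)$. Each of the last two terms of \eqref{newton} therefore gives a sum
\[
\sum_{n_1,n_2\ge U}\gamma_1(n_1)\gamma_2(n_2)\chi(n_1n_2)v\Bigl(\frac{n_1n_2}{y}\Bigr),\qquad \gamma_i(n)\ll\tau(n),
\]
in which the $\gamma_i$ do not depend on $\chi$. We divide it into $O(\cL)$ dyadic parts $n_i\asymp N_i$ with $N_1N_2\asymp y$, and separate the variables by Mellin inversion of $v$ on the line $\Re s=0$. By symmetry we may suppose that $N_1\le N_2$, so that $N_1\ll y^{1/2}$ and $N_2\ll y^{2/3}$. We combine $a$ and $n_1$ into one variable. Cauchy's inequality and \eqref{ls} then bound the contribution to \eqref{mean} by
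\begin{align*}
&\ll\cL^{C}(Ay)^{1/2}\bigl(Q+(AN_1)^{1/2}\bigr)\bigl(Q+N_2^{1/2}\bigr)\\
&\ll\cL^{C}\bigl(Ay+QA^{1/2}y^{5/6}+QAy^{3/4}+Q^2A^{1/2}y^{1/2}\bigr).
\end{align*}

There remains $F^2I=\zeta(s)L(s,\chi_4)F_0I$. We may truncate $F_0$ at $n\le3y$, after which all its twists are $O(\cL)$ on the line $\Re s=1/2$. Since $\chi$ and $\chi\chi_4$ are not principal, we can move the Mellin integral to this line without meeting a pole. The Euler factors at the primes dividing $\ell$ cost $O(X^\epsilon)$. The contribution to $T(y,\chi,\ell)$ is thus
\[
\ll X^\epsilon y^{1/2}\int\bigl|L(\tfrac12+it,\chi)L(\tfrac12+it,\chi\chi_4)I_\ell(\tfrac12+it,\chi)\bigr|\,\frac{dt}{(1+|t|)^{10}},
\]
where $I_\ell$ is $I$ restricted to integers coprime to $\ell$. The characters $\chi\chi_4$ are induced by distinct primitive characters of conductor at most $8Q$, and only the Euler factor at $2$ is affected by this. So \eqref{fourth} applies to both $L$-functions. By \eqref{ls},
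\[
\sum_{q\le2Q}\ \sumst_{\chi\,(q)}\Bigl|I_\ell(\tfrac12+it,\chi)\sum_{a\le A}\alpha_a\chi(a)\Bigr|^2\ll X^\epsilon(Q^2+AU)A .
\]
H\"older's inequality now bounds the contribution to \eqref{mean} by
\[
\ll X^\epsilon y^{1/2}Q\bigl(Q+(AU)^{1/2}\bigr)A^{1/2}=X^\epsilon\bigl(Q^2A^{1/2}y^{1/2}+QAy^{2/3}\bigr),
\]
which is acceptable.

\medskip

\emph{Proof of Lemma 4.} By the Chinese remainder theorem, the average of $e(u\xi n)$ over $u$ is $\gamma(n)c_r(n)/\phi(r)$. Here $c_r(n)=\sum_{d\mid(r,n)}d\mu(r/d)$ is Ramanujan's sum, and $\gamma(n)$ is the average of $e(ua\bar rn/W)$ over the reduced residues $u\equiv1\pmod4$ modulo $W$.

If $d\mid(r,n)$ and $b(n)=1$, then $d^2\mid n$. For $d\mid r$ we also have $b(d^2n)=b(n)$ and $\gamma(d^2n)=\gamma(n)$. Hence
\[
S_0(\xi)=\frac1{\phi(r)}\sum_{d\mid r}d\mu\Bigl(\frac rd\Bigr)\sum_nb(n)\gamma(n)v\Bigl(\frac{d^2n}{X}\Bigr).
\]
The measure $\nu$ is invariant under multiplication by each $u$, so that $\sum_c\nu(c)\gamma(c)=\hat\nu(a\bar r)$. For $d\le X^{1/4}$ the inner sum is therefore, by Lemma 2,
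\[
\frac{\rho X}{d^2}\Bigl(\hat\nu(a\bar r)\int v+O\Bigl(\frac{\log2d}{\cL}\Bigr)\Bigr).
\]
For $d>X^{1/4}$ both the inner sum and this main term are $O(X/d^2)$, which leads to a total error $O(X^{3/4+\epsilon}/r)$. The lemma follows, because
\[
\frac1{\phi(r)}\sum_{d\mid r}\frac{\mu(r/d)}{d}=\frac{\mu(r)}{r},\qquad
\frac1{\phi(r)}\sum_{d\mid r}\frac{\log2d}{d}\ll\frac{(\log\cL)^3}{r}.
\]

\medskip

\emph{Proof of Lemma 5.} Let $k\in\cQ$ and $(a,k)=1$. In $S(a/k)$ we write the variable as $dn$, with $d\mid k^\infty$ and $(n,k)=1$, and expand in characters. This gives
\[
S\Bigl(\frac ak\Bigr)=\frac1{\phi(k)}\sum_{d\mid k^\infty}b(d)\sum_{\chi\,(k)}\chi(a)\,T\Bigl(\frac Xd,\chi,1\Bigr)\sum_{m\,(k)}\bar\chi(m)e\Bigl(\frac{dm}{k}\Bigr).
\]
The average which defines $S_0$ retains exactly the characters of conductor $1$ or $4$. If $b(d)=1$, then the square of every prime of $\cP$ dividing $d$ also divides $d$, and hence $(d,k)\le W\sqrt d$. By \eqref{gauss}, for any finitely supported sequence $\lambda_a$,
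\begin{equation}\label{expand}
\begin{split}
\Bigl|\sum_{(a,k)=1}\lambda_aE\Bigl(\frac ak\Bigr)\Bigr|\ll\frac1{\phi(k)}&\sum_{\substack{q\ell=k\\ q\ne1,4}}\sqrt q\sum_{\substack{d\mid\ell^\infty\\ d\le3X}}b(d)\sqrt d\\
&\times\sumst_{\chi\,(q)}\Bigl|\sum_{(a,\ell)=1}\lambda_a\chi(a)\Bigr|\,\Bigl|T\Bigl(\frac Xd,\chi,\ell\Bigr)\Bigr| .
\end{split}
\end{equation}
All odd prime factors of $\ell$ lie in $\cP$. So for $k\le X$ we have
\begin{equation}\label{dsum}
\sum_{d\mid\ell^\infty}\frac{b(d)}{\sqrt d}\ll\frac{\ell}{\phi(\ell)}\ll\cL,\qquad \sum_{\substack{d\mid\ell^\infty\\ d\le3X}}1\ll X^\epsilon,\qquad \frac1{\phi(k)}\ll\frac{\cL}{k}.
\end{equation}

In \eqref{key} we cancel the factor $f=(j,W)$ from the fractions. They become reduced fractions $a/k$ with $k=Wr/f$. We apply \eqref{expand} with
\[
\lambda_a=\bigl[fa\equiv j\ (W)\bigr]\Psi(aH/k).
\]
Choose $L\ge1$ so that $\Psi$ is supported in $[-L,L]$. Then $\lambda_a=0$ unless $0<|a|\le Lk/H$. Let $C_1$ be a large constant.

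Consider first the conductors $q\le\cL^{C_1}$. The sum over $a$ is trivially $O(k/H)$. We use Lemma 1 when $d\le\sqrt X$, and the bound $T\ll X/d$ otherwise. By \eqref{dsum}, for any fixed $C_2$,
\[
\sum_db(d)\sqrt d\,\Bigl|T\Bigl(\frac Xd,\chi,\ell\Bigr)\Bigr|\ll\tau(\ell)X\cL^{-C_2}.
\]
These conductors therefore contribute to \eqref{key}
\[
\ll\frac XH\,\cL^{1-C_2}\sum_{q\le\cL^{C_1}}\sqrt q\sum_{\ell\le X}\frac{\tau(\ell)}{\ell}\ll\frac{X}{H\cL},
\]
provided that $C_2$ is large in terms of $C_1$.

Next fix $\ell$, and consider a dyadic range $Q<q\le2Q$ with $\cL^{C_1}\le Q\le WR/\ell$. Put $A=2LQ\ell/H$. We may assume that $A\ge1$, since otherwise all $\lambda_a$ vanish. We treat the two signs of $a$ separately. For $u>0$ Mellin inversion gives $\Psi(\pm u)=\int\psi_\pm(t)u^{it}\,dt$ with $\int|\psi_\pm|\ll1$. This replaces $\lambda_a$ by a sequence on $1\le a\le A$ which is bounded by $1$ and does not depend on $q$, so that Lemma 3 applies.

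We sum over $d$, using the first bound of \eqref{dsum} for the first term of \eqref{mean}. For the other terms we use the second bound, together with $\sqrt d\,(X/d)^\vartheta\le X^\vartheta$ for $\vartheta\ge1/2$. The contribution to \eqref{key} is
\begin{align*}
&\ll\frac{\cL}{Q^{3/2}\ell^2}\Bigl(AX\cL^{C+1}+X^\epsilon\bigl(QA^{1/2}X^{5/6}+QAX^{3/4}+Q^2A^{1/2}X^{1/2}\bigr)\Bigr)\\
&\ll\frac{X}{H\ell}\left(\frac{\cL^{C+2}}{\sqrt Q}+X^\epsilon\Bigl(\frac{H}{X^{1/3}}+\frac{Q}{X^{1/2}}+\frac{Q^2H}{X}\Bigr)^{1/2}\right).
\end{align*}
By the hypotheses on $H$ and $R$, the last bracket is $O(\cL^{C+2-C_1/2}+X^{-\eta/3})$. Summing over $\ell$ and $Q$ costs a factor $O(\cL^2)$. The choice $C_1=2C+10$ proves the lemma.

\medskip

\emph{Proof of Lemma 6.} Lemma 4 gives $S_0(a/k)\ll X/k$, which contributes $O(X\cL)$. For $E(a/k)$ we use \eqref{expand} with $\lambda$ supported on a single integer. The resulting bound does not depend on $a$. By Lemma 3 with $A=1$, and \eqref{dsum}, a given $\ell$ and a range $Q<q\le2Q$ contribute
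\[
\ll\frac{X^\epsilon}{\ell\sqrt Q}\bigl(X+QX^{5/6}+Q^2X^{1/2}\bigr).
\]
It remains to sum over $\ell\le Z$ and over dyadic $Q$ with $1\le Q\le Z$.

\section{The approximation and its second moment}

Fix $\eta>0$. Fix also a smooth even function $\Phi$, not identically zero, with compact support in $\mathbb R\setminus\{0\}$ and $0\le\Phi\le1$. From here on $H=X^\delta$ and $R=X^\theta$, where
\begin{equation}\label{range}
\delta\ge0,\qquad \delta+\eta<\theta\le\frac{1-\delta}{2}-\eta .
\end{equation}
These conditions imply the hypotheses of Lemma 5. Until \S6 all estimates are uniform in $\delta$ and $\theta$, while $z,\eta,\Phi,w$ are regarded as fixed.

Let $\mathcal F$ be the set of real numbers $\xi=a/Wr$ with $r\in\cR$, $HX^\eta<r\le R$ and $(a,r)=1$. Put $J(u)=\int_0^1e(-ut)\,dt$, so that $\int|J|^2=1$. Our approximation to the fluctuating part of $B(x,H)$ is the finite sum
\begin{equation}\label{Y}
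Y(x)=\sum_{\xi\in\mathcal F}\overline{y(\xi)}\,e(\xi x),\qquad y(\xi)=\rho H\beta(\xi)J(H\xi)\Phi(H\xi).
\end{equation}
It is real, because $y(-\xi)=\overline{y(\xi)}$. For a given $r$ only values with $0<|a|\ll r/H$ occur in it, and
\begin{equation}\label{ysize}
|y(\xi)|\le H/r,\qquad \sum_{\xi\in\mathcal F}|y(\xi)|\ll R .
\end{equation}

Let $g$ be a fixed smooth function of compact support. We split the integers $a$ into classes modulo $W$, and detect the condition $(a,r)=1$ with the M\"obius function. This gives
\[
\sum_{(a,r)=1}|\hat\nu(a\bar r)|^2g\Bigl(\frac{aH}{Wr}\Bigr)=\Theta_z\frac{\phi(r)}{H}\int g+O(\tau(r)).
\]
We divide by $r^2$ and sum over $r$. The error terms total $O(X^{\epsilon-\eta}/H)$, and so by \eqref{wirsing}
\begin{equation}\label{count}
\rho^2H^2\sum_{\xi\in\mathcal F}|\beta(\xi)|^2g(H\xi)=\rho H\Bigl(\kappa_z\bigl(\sqrt\theta-\sqrt{\delta+\eta}\bigr)\int g+o(1)\Bigr).
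\end{equation}
Accordingly we define $\sigma>0$ by
\begin{equation}\label{sigma}
\sigma^2=\rho H\kappa_z\bigl(\sqrt\theta-\sqrt{\delta+\eta}\bigr)\int|J|^2\Phi .
\end{equation}

Distinct elements of $\mathcal F\cup\{0\}$ differ by at least $1/WR^2\gg X^{2\eta-1}$. Since $w$ is smooth, $\av{e(\omega x)}\ll(X|\omega|)^{-A}$ for $\omega\ne0$ and every fixed $A$. Hence only the diagonal terms matter in the first two moments of $Y$. Using \eqref{count} and $\Phi^2\le\Phi$, we obtain
\begin{equation}\label{pure}
\av{Y}\ll X^{-1},\qquad \av{Y^2}=\sum_{\xi\in\mathcal F}|y(\xi)|^2+O(X^{-1})\le\sigma^2+o(\rho H).
\end{equation}

\section{The mixed second moment and the proof of Theorem 1}

For $0\le t\le1$ let $S^{(t)}$ be the sum $S$ formed with the weight $v(u)=w(u-tH/X)$. These weights are supported in $[1,3]$, their derivatives are bounded uniformly in $t$, and $\int v=\int w$. The integer $n$ is counted by $B(x,H)$ when $x=n-tH$ with $0<t\le1$. Therefore, for every real $\omega$,
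\begin{equation}\label{Bhat}
\av{B\,e(\omega x)}=\frac{H}{X\int w}\int_0^1e(-\omega Ht)\,S^{(t)}(\omega)\,dt .
\end{equation}
We insert this in $\av{BY}$ and write $S^{(t)}=S_0+E$.

The main term of Lemma 4 contributes
\[
\rho^2H^2\sum_{\xi\in\mathcal F}|\beta(\xi)|^2|J(H\xi)|^2\Phi(H\xi)=\sigma^2+o(\rho H)
\]
by \eqref{count}. The error term of Lemma 4 contributes, by \eqref{wirsing},
\[
\ll\rho^2H^2\sum_{\substack{r\le R\\ r\in\cR}}\frac1{r^2\sqrt{\cL}}\cdot\frac rH\ll\rho^2H=o(\rho H).
\]
For the part involving $E$ we split $a$ into classes modulo $W$. On each class the factor $\hat\nu(a\bar r)$ depends on $r$ alone. Lemma 5 applies, uniformly in $t$, with
\[
\Psi(u)=\overline{J(u)}\,\Phi(u)\,e(-ut).
\]
It shows that this part is
\[
\ll\frac HX\cdot\rho H\cdot\frac{X}{H\cL}=o(\rho H).
\]

It remains to consider $M$. By \eqref{adm} and an integration by parts,
\begin{equation}\label{Mhat}
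\av{M\,e(\omega x)}\ll\frac{H\cL}{X|\omega|}\qquad(\omega\ne0).
\end{equation}
All frequencies in \eqref{Y} satisfy $|\xi|\gg1/H$, and $RH\le X^{2/3}$. So \eqref{ysize} gives $\av{MY}\ll RH^2\cL/X=o(\rho H)$. Altogether we have
\begin{equation}\label{mixed}
\av{(B-M)Y}=\sigma^2+o(\rho H).
\end{equation}

Since $(B-M-Y)^2\ge0$ and $0\le w\le1$, it follows from \eqref{pure} and \eqref{mixed} that
\begin{equation}\label{final}
V(X,H)\ge\Bigl(\int w\Bigr)\bigl(2\av{(B-M)Y}-\av{Y^2}\bigr)\ge\sigma^2\int w-o(\rho H).
\end{equation}
We take $\theta=(1-\delta)/2-\eta$. If this choice violates \eqref{range}, then $\delta\ge1/3-4\eta/3$, and the constant in \eqref{thm1} is $O(\eta)$. In that case we use only $V\ge0$. Otherwise \eqref{final} holds, and
\[
\sqrt\theta-\sqrt{\delta+\eta}\ge\sqrt{\frac{1-\delta}{2}}-\sqrt\delta-2\sqrt\eta .
\]
We may choose $\eta$ arbitrarily small, $\kappa_z$ arbitrarily close to $4/\pi$, and both $\int w$ and $\int|J|^2\Phi$ arbitrarily close to $1$. None of these choices depends on $H$ or $M$. This proves Theorem 1.

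\section{The mixed third moment and the proof of Theorem 2}

Now let $0<\delta<1/5$ be fixed, and take $\theta=(1+\delta)/6-\eta$. For small $\eta$ this satisfies \eqref{range}, and $\sigma^2\asymp\rho H$. We shall show that
\begin{equation}\label{third}
\av{DY^2}=o(\sigma^3).
\end{equation}

We expand $Y^2$ as a sum over pairs $\xi_i=a_i/Wr_i$, $i=1,2$. The pairs with $\xi_1+\xi_2=0$ contribute nothing, since $\av{D}=0$. For any other pair, the denominator $k$ of $\xi_1+\xi_2$ in lowest terms belongs to $\cQ$ and is at most $WR^2$. We claim that for each $k$
\begin{equation}\label{pairs}
\sum_{\substack{\xi_1+\xi_2\ne0\\ \text{denominator }k}}|y(\xi_1)y(\xi_2)|\ll X^\epsilon .
\end{equation}
To see this, write $r_i=gf_i$ with $g=(r_1,r_2)$. Then
\[
\xi_1+\xi_2=\frac{m}{Wgf_1f_2},\qquad m=a_1f_2+a_2f_1\ne0,
\]
and $m$ is coprime to $f_1f_2$. Put $g=g_1g_2$ with $g_2=(g,m)$. As $g$ is squarefree, $m$ is also coprime to $g_1$, and so $f_1f_2g_1\mid k$. There are thus $O(X^\epsilon)$ choices for $f_1,f_2,g_1$.

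Fix one such choice, and a dyadic range $G_2\le g_2<2G_2$. Since $0<|a_i|\ll g_1G_2f_i/H$, the number of pairs $(a_1,a_2)$ is $O((g_1G_2)^2f_1f_2/H^2)$. Each pair allows $O(X^\epsilon)$ values of $g_2$, because $g_2$ divides the nonzero integer $m$. By \eqref{ysize} every term is $O(H^2/((g_1G_2)^2f_1f_2))$. Summing over the dyadic ranges proves \eqref{pairs}.

The estimate \eqref{Mhat} remains true when the constant $\av{B-M}\ll H\cL$ is added to $M$. A nonzero fraction with denominator $k$ has modulus at least $1/k$. Hence \eqref{Bhat}, \eqref{Mhat}, \eqref{pairs} and Lemma 6 give
\begin{align*}
\av{DY^2}&\ll X^\epsilon\frac HX\int_0^1\sum_{\substack{k\le WR^2\\ k\in\cQ}}\Bigl(k+\max_{(a,k)=1}\Bigl|S^{(t)}\Bigl(\frac ak\Bigr)\Bigr|\Bigr)dt\\
&\ll X^\epsilon\frac HX\bigl(R^4+X+RX^{5/6}+R^3X^{1/2}\bigr).
\end{align*}
Here $R=(XH)^{1/6}X^{-\eta}$, and in particular $R^4\le X$. Thus
\[
\av{DY^2}\ll X^\epsilon H^{3/2}\bigl(H^{-1/3}+X^{-3\eta}\bigr).
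\]
As $\delta>0$ is fixed, this proves \eqref{third}.

By \eqref{pure} and \eqref{mixed} we have $\av{DY}=(1+o(1))\sigma^2$. Following \cite{GY2}, we now average $D$ against the nonnegative weights $(Y\pm\sigma)^2$. From \eqref{pure}, \eqref{third} and $\av{D}=0$ we find that
\[
\pm\av{D\,(Y\pm\sigma)^2}=(2+o(1))\sigma^3,\qquad \av{(Y\pm\sigma)^2}\le(2+o(1))\sigma^2 .
\]
It follows that each of $D$ and $-D$ exceeds $(1-o(1))\sigma$ somewhere in $[X,2X]$. By \eqref{sigma} and Lemma 2, we can choose $z$, $\eta$ and $\Phi$ so that $\sigma^2/(\rho H)$ is as close to $c(\delta)$ as we please. Theorem 2 follows.

\end{document}
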